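\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\D{\mathbb D}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\def\ZTH{\mathcal Z(\Theta)}
\def\HTH{H^\infty/\Theta H^\infty}

\begin{document}

\title{Sharp Invertibility without the Corona Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.Borichev, A.Nicolau, M.Ouna\"ies, and P.J.Thomas showed that an inner function has the Sharp Invertibility Property exactly when its modulus tends to $1$ far from its zeros. Their proof depends on a refinement of the Corona Theorem due to P.Jones. We give a short proof which uses no corona theorem, Carleson measures, BMO, or $\bar\partial$-equation. The required estimate is the sub-mean value inequality for one explicit subharmonic function. We also shorten the proof of their description of the same functions by sublevel sets.
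\end{abstract}

\maketitle

\section{Introduction}

Denote by $H^\infty$ the algebra of bounded analytic functions in the unit disc $\D$. Let $\Theta\in H^\infty$ be inner, that is, $|\Theta|=1$ almost everywhere on $\partial\D$, and let $\ZTH$ be its set of zeros. We write $[f]$ for the class of $f$ in $\HTH$, and $\|[f]\|=\inf_{h\in H^\infty}\|f+\Theta h\|_\infty$. By Montel's theorem, this infimum is attained.

For $a\in\D$, the map $\varphi_a(z)=(a-z)/(1-\bar az)$ is an involution of $\D$, and $\rho(z,a)=|\varphi_a(z)|$ is the pseudohyperbolic distance. The size of $\Theta$ far from its zeros is measured by the non-decreasing function
\[
\eta_\Theta(r)=\inf\{|\Theta(z)|: z\in\D,\ \rho(z,\ZTH)\ge r\},\qquad 0<r<1.
\]
(Infima over the empty set are taken to be $1$.) P.Gorkin, R.Mortini, and N.Nikolski \cite{GMN} showed that $\eta_\Theta$ is everywhere positive precisely when every $f\in H^\infty$ which is bounded away from $0$ on $\ZTH$ has an invertible class. A.Borichev, A.Nicolau, M.Ouna\"ies, and P.J.Thomas \cite{BNOT} introduced and characterized the following almost isometric counterpart of this property.

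\begin{definition}\label{defsip}
We say that $\Theta$ has the \emph{Sharp Invertibility Property} {\rm(SIP)} if to each $\eps>0$ there corresponds $\delta>0$ such that every class $[f]$ with $\|[f]\|\le1$ and $\inf_{\ZTH}|f|\ge1-\delta$ has an inverse of norm at most $1+\eps$ in $\HTH$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{BNOT}}]\label{main}
For every inner function $\Theta$, the {\rm SIP} is equivalent to the Maximal Asymptotic Growth condition
\begin{equation*}
\lim_{r\to1}\eta_\Theta(r)=1.\tag{MAG}
\end{equation*}
\end{theorem}

The difficult implication is that MAG gives the SIP. In \cite{BNOT} it is reduced, by the Schwarz--Pick Lemma, to a theorem of P.Jones \cite{J}: if $f_1,\dots,f_n$ lie in the unit ball of $H^\infty$ and $\inf_\D\max_j|f_j|$ is close enough to $1$, then $\sum f_jg_j=1$ has a solution with $\|g_j\|_\infty\le1+\eps$. That theorem carries all the difficulty. It rests on partitions of unity of small BMO norm (see also A.Uchiyama \cite{U}) and on estimates for the $\bar\partial$-equation.

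Our purpose is to prove Theorem~\ref{main} directly. We glue two explicit subharmonic functions between two level sets of a finite Blaschke product, and compare the value of the result at the origin with its mean over the circle. Beyond basic function theory, we use only the Hahn--Banach theorem and Frostman's theorem, in the form that every inner function is a uniform limit of Blaschke products \cite[Chapter II, Section 6]{Ga}.

The method has several sources. Passing to finite Blaschke products and dualizing is classical, see L.Carleson \cite{C}. The closest work is that of Z.Slodkowski \cite{S1} and of B.Berndtsson and T.J.Ransford \cite{BR} on the corona problem. To them is due the idea of first finding a \emph{set-valued} analytic solution. A true solution is then supplied by a theorem of H.Alexander, J.Wermer, and Z.Slodkowski on polynomial hulls \cite{AW,S2}. Our subharmonic functions are support functions of families of discs, so the argument below is a dual form of that idea, in which no theory of multifunctions or hulls is needed. What we add is a choice of discs for which the bound tends to $1$. The Schwarz--Pick reduction and the easy implication are taken from \cite{BNOT}, and we prove both again.

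A subset of $\D$ is called \emph{narrow} if, for some $0<R<1$, no pseudohyperbolic disc of radius $R$ fits inside it. As a complement we obtain by normal families a second result of \cite{BNOT}, which was proved there by a quantitative iteration of Harnack's inequality.

\begin{theorem}[{\cite[Theorem 1.4]{BNOT}}]\label{narrow}
For every inner function $\Theta$, the {\rm SIP} is equivalent to the narrowness of all the sets $\Omega_c=\{z\in\D:0<|\Theta(z)|<c\}$, $0<c<1$.
\end{theorem}

Section~\ref{equiv} contains the whole proof of Theorem~\ref{main}. Theorem~\ref{narrow} is deduced from it in Section~\ref{level}.

\section{Maximal Growth and Sharp Invertibility}\label{equiv}

The main step is an estimate for finite Blaschke products which does not depend on their degree. Let $m$ be normalized Lebesgue measure on $\partial\D$.

\begin{lemma}\label{finite}
Let $0<a<1$ and define $t\in(0,1)$ by $t^3=2a/(1+a^2)$. Let $B$ be a finite Blaschke product, and let $f\in H^\infty$ satisfy $\|f\|_\infty\le1$ and $|f|\ge a$ on $\{|B|\le t\}$. Then there is $g\in H^\infty$ such that $fg-a\in BH^\infty$ and $\|g\|_\infty\le a^{-2}$.
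\end{lemma}

\begin{proof}
Take a polynomial $p$ which interpolates $a/f$ at the zeros of $B$, with multiplicities, so that $fp-a\in BH^\infty$. It suffices to show that
\begin{equation}\label{dual}
\Re\int_{\partial\D}\frac{pF}{B}\,dm\le a^{-2}\int_{\partial\D}|F|\,dm
\end{equation}
for every polynomial $F$ with $F(0)=0$. Indeed, since $|B|=1$ on $\partial\D$, the Hahn--Banach theorem then gives $g\in L^\infty(\partial\D)$ with $\|g\|_\infty\le a^{-2}$ and $\int gF/B\,dm=\int pF/B\,dm$ for all such $F$. The Fourier coefficients of $(g-p)/B$ of negative index vanish, so $g\in p+BH^\infty$, as required.

Fix $F$, define the real number $N$ by $t^N=a$, and put
\begin{align*}
u_1&=\max_{|w|\le1}\Re\left[\left(\frac{\varphi_a(wB)}{f}-p\right)\frac FB\right]
&&\text{on }\{z\in\D:f(z)\ne0\},\\
u_2&=a^{-2}|B|^N\left|\frac FB\right|-\Re\frac{pF}{B}
&&\text{on }\{z\in\overline\D:B(z)\ne0\}.
\end{align*}
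The zeros of $B$ cause no singularity in $u_1$, because
\[
\frac{\varphi_a(wB)-fp}{B}=\frac{a-fp}{B}-\frac{(1-a^2)w}{1-awB}
\]
is analytic in $z$ and jointly continuous in $(z,w)$. Hence $u_1$ is continuous and, as a maximum of harmonic functions, subharmonic. The function $u_2$ is continuous, and it is subharmonic in $\D\cap\{B\ne0\}$, since $|B|^{N-1}|F|$ is locally the modulus of an analytic function.

We compare $u_1$ and $u_2$ on two level sets of $B$, where both are defined. The term $-\Re(pF/B)$ cancels in their difference. At a point where $|B|=t$, we have $|\varphi_a(wB)/f|\le a^{-1}$, and so
\[
u_1-u_2\le\bigl(a^{-1}-a^{-2}t^N\bigr)|F/B|=0.
\]
At a point where $|B|=t^3$, every number $\xi$ of modulus $a$ has the form $\varphi_a(wB)$ with $|w|\le1$. Indeed, $|\varphi_a(\xi)|\le2a/(1+a^2)=|B|$, so we may take $w=\varphi_a(\xi)/B$. Choosing $\xi$ with $\xi F/(fB)\ge0$ and using $|f|\le1$, we get
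\[
u_1-u_2\ge\bigl(a-a^{-2}t^{3N}\bigr)|F/B|=0.
\]
Consequently, the function
\[
u=\begin{cases}
u_1&\text{where }|B|\le t^3,\\
\max(u_1,u_2)&\text{where }t^3\le|B|\le t,\\
u_2&\text{where }|B|\ge t
\end{cases}
\]
is well defined and continuous on $\overline\D$. It is subharmonic in $\D$, because for each $z\in\D$ there is $j\in\{1,2\}$ such that $u(z)=u_j(z)$ and $u\ge u_j$ near $z$. Since $F(0)=0$, we have $u(0)=0$. Since $u=u_2$ on $\partial\D$, we conclude that
\[
0=u(0)\le\int_{\partial\D}u\,dm=\int_{\partial\D}\Bigl(a^{-2}|F|-\Re\frac{pF}{B}\Bigr)\,dm,
\]
which is \eqref{dual}.
\end{proof}

Approximation extends this estimate to all inner functions.

\begin{proposition}\label{bezout}
Let $0<a<1$ and $\tau=1-(1-a)^2/6$. Let $\Theta$ be inner, and let $f\in H^\infty$ satisfy $\|f\|_\infty\le1$ and $|f|\ge a$ on $\{|\Theta|<\tau\}$. Then $[f]$ is invertible in $\HTH$ and $\|[f]^{-1}\|\le a^{-3}$.
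\end{proposition}

\begin{proof}
With $t$ as in Lemma~\ref{finite}, we have $t^3<1-(1-a)^2/2\le\tau^3$. By Frostman's theorem there are Blaschke products $\Theta_n$ tending uniformly to $\Theta$, with $\|\Theta_n-\Theta\|_\infty<\tau-t$. Choose finite partial products $B_n$ of $\Theta_n$ (constant factor included) so that $B_n\to\Theta$ locally uniformly in $\D$. As $|B_n|\ge|\Theta_n|$, the set $\{|B_n|\le t\}$ lies in $\{|\Theta|<\tau\}$. Applying Lemma~\ref{finite} and dividing by $a$, we find $g_n,h_n\in H^\infty$ with
\[
fg_n+B_nh_n=1,\qquad\|g_n\|_\infty\le a^{-3}.
\]
Moreover $\|h_n\|_\infty=\|1-fg_n\|_\infty\le1+a^{-3}$. By Montel's theorem we may pass to the limit along a subsequence and obtain $fg+\Theta h=1$, with $g,h\in H^\infty$ and $\|g\|_\infty\le a^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Theta$ has MAG. Given $\eps>0$, let $a=(1+\eps)^{-1/3}$ and let $\tau$ be as in Proposition~\ref{bezout}. Choose $r\in(0,1)$ with $\eta_\Theta(r)\ge\tau$, and define $\delta>0$ by $1-\delta=(a+r)/(1+ar)$.

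Let $\|[f]\|\le1$ and $\inf_{\ZTH}|f|\ge1-\delta$. The quotient norm is attained, so we may assume that $\|f\|_\infty\le1$. If $|\Theta(z)|<\tau$, then $\rho(z,\lambda)<r$ for some $\lambda\in\ZTH$, and the Schwarz--Pick Lemma gives
\[
\frac{a+r}{1+ar}\le|f(\lambda)|\le\frac{|f(z)|+r}{1+|f(z)|r}.
\]
Hence $|f(z)|\ge a$. By Proposition~\ref{bezout}, $[f]$ has an inverse of norm at most $a^{-3}=1+\eps$.

Conversely, suppose that $\Theta$ has the SIP. Given $\eps>0$, take $\delta\in(0,1)$ as in Definition~\ref{defsip} and put $b=(1+\eps)^{-1}$. If $\rho(z_0,\ZTH)\ge1-\delta$, the definition applies to $f=\varphi_{z_0}$. Thus $fg+\Theta h=1$ for some $g,h\in H^\infty$ with $\|g\|_\infty\le1/b$. The function
\[
G=\varphi_b(bfg)=\Theta\,\frac{bh}{1-b^2fg}
\]
is bounded by $1$, and it belongs to $\Theta H^\infty$ because $|b^2fg|\le b<1$. As $\Theta$ is inner, $\|G/\Theta\|_\infty\le1$, whence $|\Theta(z_0)|\ge|G(z_0)|=b$. Therefore $\eta_\Theta(1-\delta)\ge(1+\eps)^{-1}$, and $\Theta$ has MAG.
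\end{proof}

\section{Maximal Growth and Narrow Sublevel sets}\label{level}

We need one classical fact: if $\|G\|_\infty\le1$, $|G(0)|<1$, and $G\in H^\infty$ is zero-free or identically zero, then $G$ has a nontangential limit of modulus less than $1$ at some point of $\partial\D$. When $G$ is not inner, this follows from Fatou's theorem. Otherwise $G$ is a nonconstant singular inner function, and it has nontangential limit $0$ almost everywhere with respect to its singular measure \cite[Chapter II, Section 6]{Ga}.

\begin{proof}[Proof of Theorem~\ref{narrow}]
By Theorem~\ref{main} we may replace the SIP by MAG. Suppose that $\Theta$ has MAG, and given $c$, choose $r$ with $\eta_\Theta(r)\ge c$. Every pseudohyperbolic disc of radius $r$ centered in $\Omega_c$ contains a zero of $\Theta$, so $\Omega_c$ is narrow.

If MAG fails, there are points $z_n$ with $\rho(z_n,\ZTH)\to1$ and $\sup_n|\Theta(z_n)|<1$. Along a subsequence, $\Theta\circ\varphi_{z_n}$ converges locally uniformly to a function $G$ with $\|G\|_\infty\le1$ and $|G(0)|<1$. On each compact subset of $\D$ the functions $\Theta\circ\varphi_{z_n}$ are eventually zero-free, so by Hurwitz's theorem $G$ is zero-free or identically zero. Hence there are $\zeta\in\partial\D$ and $c<1$ such that $G$ has a nontangential limit of modulus less than $c$ at $\zeta$.

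Let $0<R<1$. As $x\to1^-$, the closed discs $\{z:\rho(z,x\zeta)\le R\}$ tend to $\zeta$ within a Stolz angle, so $\max_K|G|<c$ for one of these discs $K$. For large $n$ in the subsequence we then have $0<|\Theta\circ\varphi_{z_n}|<c$ on $K$. Thus $\Omega_c$ contains $\varphi_{z_n}(K)$, a pseudohyperbolic disc of radius $R$. Since $R$ was arbitrary, $\Omega_c$ is not narrow.
\end{proof}

\end{document}
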